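\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Lap}{\hat{\mathcal L}^{-1}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ev}{\mathrm{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Volumes of moduli spaces of Klein surfaces]{Volumes of moduli spaces of Klein surfaces\\ via the shortest 1-sided geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Failde, Gregori and Osuga computed the regularised volumes of the moduli spaces of bordered Klein surfaces of Euler characteristic $-1$, and showed that refined topological recursion reproduces them. We give short proofs of both results. Cutting a Klein bottle along its shortest 1-sided geodesic expresses the derivative of its volume in the regularisation parameter through the volume for projective planes. This gives the dilogarithm formula without a McShane identity. The output of the recursion obeys the same differential equation, so the two sides are matched without series expansions or combinatorial identities.
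\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note reproves the two main theorems of Garcia-Failde, Gregori and Osuga \cite{GGO25}. One evaluates volumes of moduli spaces of non-orientable hyperbolic surfaces, and the other recovers them from refined topological recursion. We obtain both from one first-order differential equation.

\subsection{Motivation and background}

Mirzakhani \cite{Mir07} computed the Weil--Petersson volumes $V^+_{g,n}$ of moduli spaces of oriented bordered surfaces by integrating a McShane identity. Eynard and Orantin \cite{EO07} showed that the Laplace transforms of these volumes satisfy topological recursion.

For non-orientable surfaces, Norbury \cite{Nor08} constructed an invariant measure, whose total mass is infinite. Gendulphe \cite{Gen17} proved that the locus where all 1-sided simple closed geodesics have length at least $\epsilon$ has finite mass. This mass is the \emph{Gendulphe--Norbury volume} $V^{-,\epsilon}_{g,n}$, where $n$ counts the boundaries and $2g$ the crosscaps. Topological recursion, in turn, has a refinement with a parameter $\bb$ \cite{CE06,KO23,Osu23}, and \cite{GGO25} proposes initial data for it whose correlators $\omega_{g,n}$ should encode the \emph{total volumes} $V^\epsilon_{g,n}=V^+_{g,n}+V^{-,\epsilon}_{g,n}$.

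\subsection{Main results and method}

The two theorems below are those of \cite{GGO25}. As in that paper, they are stated for $0<\sinh\frac\epsilon2\le1$.

\begin{theorem}\label{thm:A}
For two-bordered real projective planes and one-bordered Klein bottles,
\[
V^{-,\epsilon}_{\frac12,2}(L_1,L_2)=\log\frac{\cosh\frac{L_1+L_2}4\cosh\frac{L_1-L_2}4}{\sinh^2\frac\epsilon2},
\qquad
V^{-,\epsilon}_{1,1}(L)=-\Li\left(-\frac{\cosh^2\frac L4}{\sinh^2\frac\epsilon2}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\bb=-b/\sqrt{1+b}$ with $b>-1$, and let $\Lap$ be the termwise inverse Laplace transform. Then
\[
\frac{(1+b)^g}{L_1\cdots L_n}\,\Lap_{L_1}\cdots\Lap_{L_n}\,\omega_{g,n}=
\begin{cases}
1,&(g,n)=(0,3),\\[2pt]
b\,V^{-,\epsilon}_{\frac12,2}(L_1,L_2),&(g,n)=(\frac12,2),\\[4pt]
(1+b-b^2)V^+_{1,1}(L_1)+b^2V^{-,\epsilon}_{1,1}(L_1),&(g,n)=(1,1).
\end{cases}
\]
The first two cases hold for all positive lengths. The third holds for $L_1>2\epsilon$, and for all $L_1>0$ after analytic continuation. At $b=1$ the right-hand side is $V^\epsilon_{g,n}$.
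\end{theorem}

The Klein bottle is the substantial case of both theorems. We treat $\epsilon$ as a variable and characterise its volume by
\begin{equation}\label{eq:flow}
\frac{\partial}{\partial\epsilon}V^{-,\epsilon}_{1,1}(L)=-\coth\frac\epsilon2\;V^{-,\epsilon}_{\frac12,2}(L,2\epsilon),
\qquad
\lim_{\epsilon\to\infty}V^{-,\epsilon}_{1,1}(L)=0 .
\end{equation}
In geometry, \eqref{eq:flow} comes from cutting along the shortest 1-sided geodesic. In the recursion, it holds because the $\epsilon$-derivative of the infinite series defining $\omega_{\frac12,1}$ is a multiple of $\coth\frac\epsilon2\,\cosh2\epsilon z$.

The proof of Theorem~\ref{thm:A} in \cite{GGO25} inserts Norbury's McShane identity, unfolds the integral, and then uses the identity again to refold it. We need neither the identity nor the unfolding. The proof of Theorem~\ref{thm:B} there computes the Laurent coefficients of $\omega_{1,1}$ at every pole, expands the dilogarithm in powers of $e^{-L/2}$, and compares coefficients by means of three combinatorial lemmas. Equation \eqref{eq:flow} replaces these steps, and no property of the dilogarithm enters our proof of Theorem~\ref{thm:B}.

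Several ingredients are not new. The computation for the projective plane is that of Stanford \cite{Sta23} and \cite{GGO25}. Fundamental domains adapted to the systole in Euler characteristic $-1$ go back to Gendulphe \cite{Gen05}. The monotonicity of lengths used in Section~\ref{sec:KB}, and the integral it leads to, appear at the end of the proof in \cite{GGO25}; our point is that they already suffice. Splitting the recursion by parity is also done in \cite{GGO25}. Integrals of $1/\sin2\pi z$ along vertical lines, and the associated residue sums, are used for other regularisations in \cite{Sta23,TWUR24}. What we add is the use of \eqref{eq:flow} on both sides.

\subsection*{Organisation}
Section~\ref{sec:geom} fixes the geometric setting, and Section~\ref{sec:vol} proves Theorem~\ref{thm:A}. Section~\ref{sec:RTR} recalls the recursion and computes its inverse Laplace transform. Section~\ref{sec:match} proves Theorem~\ref{thm:B}.

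\section{Hyperbolic geometry of Klein surfaces}\label{sec:geom}

Surfaces are compact and hyperbolic, with labelled geodesic boundaries of lengths $L_i>0$ and an orientation of the first boundary. The moduli space consists of such surfaces up to isometries respecting these data. A \emph{1-sided geodesic} is a simple closed geodesic with a M\"obius strip neighbourhood. In the oriented case we use the standard values \cite{Mir07}
\[
V^+_{0,3}=1,\qquad V^+_{1,1}(L)=\frac{L^2+4\pi^2}{48},
\]
the second including the factor $\frac12$ for the elliptic involution. Also $V^+_{\frac12,2}=V^{-,\epsilon}_{0,3}=0$.

Now consider a non-orientable surface of type $(g,n)=(\frac12,2)$ or $(1,1)$. A \emph{cut system} is an ordered tuple of $2g$ disjoint 1-sided geodesics. Cutting along a 1-sided geodesic of length $\ell$ preserves connectedness and the Euler characteristic, and creates one boundary of length $2\ell$. A cut system therefore leaves a pair of pants, oriented by its first boundary. An oriented pair of pants with three prescribed boundary lengths exists and is unique up to a unique isometry respecting labels and orientation \cite[Chapter~3]{Bus92}. The surface is recovered by identifying antipodal points on the new boundaries.

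Thus a surface with a cut system is determined, up to a unique isometry, by the $2g$ lengths $\ell_i$ of the system, and these are arbitrary positive numbers. They are the Fenchel--Nielsen coordinates on Teichm\"uller space, and the map to moduli space forgets the cut system. In particular, \emph{a rule that selects one cut system on almost every surface defines a fundamental domain}.

We introduce the abbreviations
\[
u(\ell)=\log\sinh^2\frac\ell2,\qquad
m(L_1,L_2)=\log\left(\cosh\frac{L_1+L_2}4\cosh\frac{L_1-L_2}4\right),
\]
and quote three standard facts, which are also the starting point of \cite{GGO25}.
\begin{itemize}
\item[(G1)] Norbury's measure $\prod_i\coth\frac{\ell_i}2\,d\ell_i=\prod_i du(\ell_i)$ does not depend on the cut system \cite{Nor08}.
\item[(G2)] A two-bordered projective plane has exactly two 1-sided geodesics, and their lengths satisfy $2\sinh\frac\ell2\sinh\frac{\ell'}2=\cosh\frac{L_1}2+\cosh\frac{L_2}2$ \cite[Section~2]{Nor08}. Equivalently,
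\[
u(\ell)+u(\ell')=2m(L_1,L_2).
\]
\item[(G3)] The 1-sided geodesics of a one-bordered Klein bottle form a sequence $(\alpha_i)_{i\in\mathbb Z}$ in which $\alpha_i$ and $\alpha_j$ are disjoint exactly when $|i-j|=1$ \cite[Section~1]{Nor08}, \cite[Corollary~5.4]{PP13}.
\end{itemize}

\begin{definition}
For these two topologies, $V^{-,\epsilon}_{g,n}$ is the Norbury measure of the locus in moduli space where every 1-sided geodesic has length at least $\epsilon$.
\end{definition}

The normalising factorials in \cite{GGO25} equal $1$ in both cases.

\section{The volumes from hyperbolic geometry}\label{sec:vol}

\subsection{Projective planes}

\begin{proposition}\label{prop:RP}
If $u(\epsilon)\le m(L_1,L_2)$, then $V^{-,\epsilon}_{\frac12,2}(L_1,L_2)=m(L_1,L_2)-u(\epsilon)$.
\end{proposition}

\begin{proof}
Select the shorter of the two 1-sided geodesics. By (G2), the regularised fundamental domain is $u(\epsilon)\le u(\ell)\le m(L_1,L_2)$. By (G1), the measure is $du$.
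\end{proof}

Since $m\ge0$, the hypothesis holds whenever $\sinh\frac\epsilon2\le1$, which gives the first formula of Theorem~\ref{thm:A}. It also holds for $(L_1,L_2)=(L,2\epsilon)$ and every $\epsilon>0$, because
\begin{equation}\label{eq:pos}
m(L,2\ell)-u(\ell)=\log\left(1+\frac{\cosh^2\frac L4}{\sinh^2\frac\ell2}\right)>0\qquad(\ell>0).
\end{equation}

\subsection{Klein bottles}\label{sec:KB}

\begin{theorem}\label{thm:KB}
For all $L,\epsilon>0$,
\[
V^{-,\epsilon}_{1,1}(L)=\int_\epsilon^\infty V^{-,\ell}_{\frac12,2}(L,2\ell)\coth\frac\ell2\,d\ell
=-\Li\left(-\frac{\cosh^2\frac L4}{\sinh^2\frac\epsilon2}\right).
\]
In particular, \eqref{eq:flow} holds.
\end{theorem}

\begin{proof}
Let $\ell_i$ be the length of $\alpha_i$, and put $u_i=u(\ell_i)$. Cutting along $\alpha_i$ leaves a projective plane with boundary lengths $(L,2\ell_i)$, whose 1-sided geodesics are $\alpha_{i\pm1}$. By (G2) and \eqref{eq:pos},
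\[
u_{i-1}+u_{i+1}=2m(L,2\ell_i)>2u_i ,
\]
so the sequence $(u_i)$ is strictly convex.

On each surface, select a shortest 1-sided geodesic, followed by the shorter of its two neighbours. A shortest one exists because only finitely many closed geodesics lie below a given length. By convexity, a cut system $(\alpha_0,\alpha_1)$ is of this kind exactly when $u_0\le u_1\le u_{-1}$, and it is the only one if both inequalities are strict. Since $u_{-1}=2m(L,2\ell_0)-u_1$, the regularised fundamental domain is
\[
\ell_0\ge\epsilon,\qquad u_0\le u_1\le m(L,2\ell_0),
\]
with measure $du_0\,du_1$. The integral over $u_1$ is $m(L,2\ell_0)-u_0=V^{-,\ell_0}_{\frac12,2}(L,2\ell_0)$, which proves the first equality. By \eqref{eq:pos}, the substitution $t=e^{-u_0}\cosh^2\frac L4$ turns the remaining integral into $\int_0^{t_0}\log(1+t)\frac{dt}t=-\Li(-t_0)$, where $t_0=\cosh^2\frac L4/\sinh^2\frac\epsilon2$.
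\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{The refined recursion and its transform}\label{sec:RTR}

\subsection{Definitions}

We take the definitions from \cite[Section~4]{GGO25}, and identify a differential with its coefficient in the coordinate $z$. The curve is $x=z^2/2$, $y=-\sin(2\pi z)/2\pi$, and the initial data are
\[
\omega_{0,1}=y\,dx,\qquad \omega_{0,2}(z_1,z_2)=\frac1{(z_1+z_2)^2},\qquad \omega_{\frac12,1}=\frac\bb2\,(h-p),
\]
where $p(z)=2\pi\cot2\pi z$ and
\[
h(z)=\frac{\sinh2\epsilon z}z+\sum_{k\ge1}e^{-k\epsilon}\left(\frac{e^{2\epsilon z}}{z-\frac k2}-\frac{e^{-2\epsilon z}}{z+\frac k2}\right).
\]
The function $h$ is even. Summing a logarithmic and a geometric series gives, for every $\epsilon>0$,
\begin{equation}\label{eq:h}
h(0)=2\bigl(u(\epsilon)+\log4\bigr),\qquad
\partial_\epsilon h(z)=2\coth\frac\epsilon2\,\cosh2\epsilon z .
\end{equation}
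Set
\[
S(z)=\frac\pi{z\sin2\pi z}=\frac1{2z^2}+\frac{\pi^2}3+O(z^2),\qquad
\eta(z)=\frac1{z_1-z}-\frac1{z_1+z},\qquad Df=f'-\frac fz .
\]
The recursion kernel is $\eta/4\omega_{0,1}=-\frac12\eta S$.

\begin{definition}
Let $J=\{z_2,\dots,z_n\}$ and $P=\{\frac12,1,\frac32,\dots\}\cup J$, with the $z_i$ generic. Then
\[
\omega_{g,n}(z_1,J)=-\frac12\Biggl(\sum_{a\in P\cup\{z_1\}}\Bigl(\Res_{z=a}-\Res_{z=-a}\Bigr)-\Res_{z=0}\Biggr)\eta\,S\,R_{g,n}\,dz,
\]
where
\begin{align*}
R_{g,n}(z)={}&\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\omega_{g_1,1+|J_1|}(z,J_1)\,\omega_{g_2,1+|J_2|}(z,J_2)
+\sum_{w\in J}\frac{4zw}{(z^2-w^2)^2}\,\omega_{g,n-1}(z,J\setminus w)\\
&+\omega_{g-1,n+1}(z,z,J)+\bb\,D\omega_{g-\frac12,n}(z,J).
\end{align*}
Terms containing $\omega_{0,1}$ or a negative genus are omitted.
\end{definition}

The series $\omega_{g,n}$ may diverge. In our three cases only finitely many of its terms are singular at any given point, so its principal parts are well defined. The \emph{termwise inverse Laplace transform} is evaluated pole by pole, as in \cite[Section~5]{GGO25}:
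\[
\Lap_L\,\omega=\sum_a\Res_{z=a}e^{Lz}\omega(z)\,dz .
\]
For $\omega_{\frac12,2}$, again as in that section, the variable with the shorter length is transformed first.

\subsection{The transform of the recursion}

Write $[E]_a$ for the principal part at $a$ of a meromorphic function $E$, and $\check E(z)=E(-z)$. Expanding at $z=a$ gives
\begin{equation}\label{eq:pp}
\Res_{z=a}\frac{E(z)\,dz}{w-z}=[E]_a(w),\qquad
\Res_{z=a}\frac{E(z)\,dz}{w+z}=-[\check E]_{-a}(w).
\end{equation}
Define
\[
T_L[f]=\Biggl(\frac12\Res_{z=0}+\sum_{k\ge1}\Res_{z=-k/2}\Biggr)e^{Lz}S(z)f(z)\,dz .
\]
The following lemma covers all three topologies.

\begin{lemma}\label{lem:transform}
Suppose that $R_{g,n}=R^\ev+\frac\bb2(Df-pf)$, where $R^\ev$ and $f$ are even, $f$ has poles only in $\pm P$, and $R^\ev=Az^{-2}+C+O(z^2)$. Then
\begin{equation}\label{eq:omega}
\omega_{g,n}=[SR^\ev]_0(z_1)-\frac\bb2\sum_{a\in P\cup\{z_1\}}\Res_{z=a}\eta\,(Sf)'\,dz ,
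\end{equation}
and the transform in $z_1$ is given by
\begin{equation}\label{eq:transform}
\frac1L\Lap_L\,\omega_{g,n}=\frac C2+A\,\frac{L^2+4\pi^2}{12}-\bb\,T_L[f]-\bb\sum_{w\in J}\Res_{z=-w}e^{Lz}Sf\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Since $S'/S=-1/z-p$, we have $SR_{g,n}=SR^\ev+F$, where $F=\frac\bb2(Sf)'$ is odd. The function $\eta SR^\ev$ is odd, so its residues at $a$ and $-a$ are equal, and only the origin contributes. The function $\eta F$ is even, so its residues at $\pm a$ are opposite and its residue at the origin vanishes. With \eqref{eq:pp}, this gives \eqref{eq:omega}.

Applying \eqref{eq:pp} once more, \eqref{eq:omega} becomes the following function of $z_1$:
\[
\omega_{g,n}=[SR^\ev]_0+F-\sum_{a\in P}\bigl([F]_a-[F]_{-a}\bigr).
\]
It is regular at each $a\in P$. Its principal part is $2[F]_{-a}$ at $-a$, and $[SR^\ev]_0+[F]_0$ at the origin. At every point, integration by parts gives $\Res e^{Lz}F\,dz=-\frac{\bb L}2\Res e^{Lz}Sf\,dz$. Finally, the expansion of $S$ shows that $\Res_{z=0}e^{Lz}SR^\ev dz=L\bigl(\frac C2+A\frac{L^2+4\pi^2}{12}\bigr)$.
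\end{proof}

\subsection{A contour integral}

To let $\epsilon$ grow while $L$ stays fixed, we replace $T_L$ by
\[
I_L[f]=\frac1{2\pi i}\int_{\frac14-i\infty}^{\frac14+i\infty}\cosh(Lz)\,S(z)f(z)\,dz .
\]
As $S$ decays exponentially in $|\Im z|$, this converges for all real $L$ if $f$ is bounded on the contour.

\begin{lemma}\label{lem:contour}
\leavevmode
\begin{enumerate}
\item[(i)] For $L\ge a\ge0$, we have $T_L[2\cosh az]=m(L,a)+\log4$.
\item[(ii)] Let $f$ be even and meromorphic, with poles only in $\frac12\mathbb Z$, and suppose $f=O(e^{a|\Re z|})$ at distance at least $\frac14$ from $\frac12\mathbb Z$. For $L>a\ge0$, the series $T_L[f]$ converges to $I_L[f]$.
\item[(iii)] For all real $L$ and $a$, we have $I_L[2\cosh az]=m(L,a)+\log4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $L\ge0$,
\[
T_L[1]=\frac L4+\sum_{k\ge1}\frac{(-1)^{k-1}}ke^{-kL/2}=\log\Bigl(2\cosh\frac L4\Bigr),
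\]
and $T_L[2\cosh az]=T_{L+a}[1]+T_{L-a}[1]$.

(ii) For $c\in\frac14+\frac12\mathbb Z$, let $K(c)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}e^{Lz}Sf\,dz$. On these lines $|\sin2\pi z|=\cosh(2\pi\Im z)$, so $K(c)=O(e^{(L-a)c})$ tends to $0$ as $c\to-\infty$. By the residue theorem, the residues at the points $-k/2$ sum to $K(-\frac14)$, and the residue at $0$ is $K(\frac14)-K(-\frac14)$. Hence $T_L[f]=\frac12\bigl(K(\frac14)+K(-\frac14)\bigr)$. Substituting $z\mapsto-z$ in $K(-\frac14)$ gives $I_L[f]$.

(iii) By the above, $I_L[1]=\log(2\cosh\frac L4)$ for $L>0$. Both sides are even and continuous in $L$, so this holds for all real $L$. Now use $I_L[2\cosh az]=I_{L+a}[1]+I_{L-a}[1]$.
\end{proof}

\section{The volumes from refined topological recursion}\label{sec:match}

We prove the three cases of Theorem~\ref{thm:B} in turn.

\subsection{Pairs of pants}

The function
\[
R_{0,3}=\frac1{(z-z_2)^2(z+z_3)^2}+\frac1{(z+z_2)^2(z-z_3)^2}
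\]
is even, so $f=0$, $A=0$ and $C=2(z_2z_3)^{-2}$. By \eqref{eq:omega}, $\omega_{0,3}=(z_1z_2z_3)^{-2}$, whose transform is $L_1L_2L_3$.

\subsection{Projective planes}

\begin{proposition}\label{prop:RP2}
For all $L_1,L_2>0$, we have $\Lap_{L_1}\Lap_{L_2}\,\omega_{\frac12,2}=-\bb L_1L_2\bigl(m(L_1,L_2)-u(\epsilon)\bigr)$.
\end{proposition}

\begin{proof}
Put $B_w(z)=(z-w)^{-2}+(z+w)^{-2}$, so that
\[
R_{\frac12,2}=\frac\bb2(h-p)B_{z_2}+\bb\,D(z+z_2)^{-2}.
\]
The even part of $(z+z_2)^{-2}$ is $\frac12B_{z_2}$, and $D$ maps its odd part to an even function that is $O(z^2)$. So Lemma~\ref{lem:transform} applies with $f=B_{z_2}$, $A=0$ and $C=\bb h(0)/z_2^2$. Since $\eta'=B_{z_1}$, integrating \eqref{eq:omega} by parts gives
\[
\omega_{\frac12,2}=\frac{\bb\,h(0)}{2z_1^2z_2^2}+\frac\bb2\sum_{a\in P\cup\{z_1\}}\Res_{z=a}S\,B_{z_1}B_{z_2}\,dz .
\]
This is symmetric in $z_1,z_2$, so we may assume $L_1\le L_2$ and transform $z_1$ first.

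Let $E=e^{L_1z}S$. As $B_w=-\partial_w\bigl(\frac1{w-z}+\frac1{w+z}\bigr)$, equations \eqref{eq:transform} and \eqref{eq:pp} give
\[
\frac1{L_1}\Lap_{L_1}\omega_{\frac12,2}=\bb\left(\frac{h(0)}{2z_2^2}+\Psi'(z_2)\right),\qquad
\Psi=\check E+\frac{[E]_0-[\check E]_0}2+\sum_{k\ge1}\bigl([E]_{-k/2}-[\check E]_{k/2}\bigr),
\]
where the term $\check E$ comes from the residue at $z=-z_2$. The poles of $\Psi$ at the points $k/2>0$ cancel. Its principal parts are $\frac12[E+\check E]_0$ at the origin and $[E+\check E]_{-k/2}$ at $-k/2$. Since $E+\check E=2\cosh(L_1z)S$, the transform of $\Psi'$ is $-L_2T_{L_2}[2\cosh L_1z]$. Lemma~\ref{lem:contour}(i) and \eqref{eq:h} now give the claim.
\end{proof}

As $-\bb\sqrt{1+b}=b$, Propositions~\ref{prop:RP} and \ref{prop:RP2} prove the second case of Theorem~\ref{thm:B}.

\subsection{Klein bottles}

\begin{theorem}\label{thm:KB2}
For $L>2\epsilon$, the transform of $\omega_{1,1}$ converges, and
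\[
\frac1L\Lap_L\,\omega_{1,1}=(1-\bb^2)V^+_{1,1}(L)+\bb^2V^{-,\epsilon}_{1,1}(L).
\]
\end{theorem}

\begin{proof}
We have
\[
R_{1,1}=\frac1{4z^2}+\frac{\bb^2}4(h-p)^2+\frac{\bb^2}2D(h-p).
\]
This has the form required by Lemma~\ref{lem:transform}, with $f=\bb h$ and $R^\ev=\frac1{4z^2}+\frac{\bb^2}4(h^2+p^2-2Dp)$. From $p=\frac1z-\frac{4\pi^2}3z+O(z^3)$ we read off
\[
A=\frac{1+5\bb^2}4,\qquad C=\bb^2\left(\frac{h(0)^2}4-\frac{2\pi^2}3\right).
\]
At distance at least $\frac14$ from $\frac12\mathbb Z$, the series for $h$ gives $|h|\le4\coth\frac\epsilon2\;e^{2\epsilon|\Re z|}$. Hence $T_L[h]=I_L[h]$ by Lemma~\ref{lem:contour}(ii), and \eqref{eq:transform} becomes
\[
\frac1L\Lap_L\,\omega_{1,1}=(1-\bb^2)V^+_{1,1}(L)+\bb^2W(\epsilon),\qquad
W(\epsilon)=\frac{h(0)^2}8-I_L[h]+\frac{L^2}8+\frac{\pi^2}6 .
\]
For fixed $L$, the function $W$ is defined for every $\epsilon>0$. By Theorem~\ref{thm:KB}, it suffices to show that $W$ satisfies the two conditions in \eqref{eq:flow}.

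On the contour, $\partial_\epsilon h$ is bounded locally uniformly in $\epsilon$, so we may differentiate under the integral sign. By \eqref{eq:h} and Lemma~\ref{lem:contour}(iii),
\[
W'(\epsilon)=\coth\frac\epsilon2\left(\frac{h(0)}2-I_L[2\cosh2\epsilon z]\right)
=-\coth\frac\epsilon2\,\bigl(m(L,2\epsilon)-u(\epsilon)\bigr).
\]
By Proposition~\ref{prop:RP}, this is the differential equation in \eqref{eq:flow}.

Now let $\epsilon\to\infty$. Uniformly on $\Re z=\frac14$, we have $h=\frac{e^{2\epsilon z}}{2z}+O(e^{-\epsilon/2})$. For the first term, move the contour to $\Re z=-\frac14$, where that term is also $O(e^{-\epsilon/2})$. The only pole crossed is the origin, so
\[
I_L[h]=\Res_{z=0}\frac{e^{2\epsilon z}\cosh(Lz)S(z)}{2z}\,dz+o(1)=\frac{\epsilon^2}2+\frac{L^2}8+\frac{\pi^2}6+o(1).
\]
Since $h(0)=2\epsilon+O(e^{-\epsilon})$, we conclude that $W(\epsilon)\to0$.
\end{proof}

Multiplying by $1+b$ and using $(1+b)\bb^2=b^2$ gives the third case of Theorem~\ref{thm:B} for $L>2\epsilon$. Its right-hand side is real-analytic in $L>0$, and so provides the analytic continuation. This completes the proof of Theorem~\ref{thm:B}.

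\end{document}
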